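\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Triangular decompositions and operator Kantor pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbier, De Medts and Smet showed that a projective operator Kantor pair $(G^+,G^-)$ generates a group from which $G^+$ and $G^-$ can be recovered using the grading. Their proof rests on a triangular decomposition for pairs of vector group representations. We give a short proof of both results, by passing to an associated graded algebra and by factoring the identity map of a bialgebra. The triangular decomposition is false as originally stated in characteristic $3$. We give a counterexample and a corrected hypothesis, which is automatic if $3$ is invertible and for all operator Kantor pairs.
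\end{abstract}

\paragraph{2020 Mathematics Subject classification:} 17B60, 17B70, 16T05

\paragraph{Keywords} Kantor pairs, vector groups, divided powers, triangular decomposition

\section*{Introduction}

The projective elementary group of a quadratic Jordan pair was studied by Ottmar Loos \cite{Loos}. John Faulkner \cite{Faulkner} linked Jordan pairs to groups through a Hopf algebra of divided powers. Sigiswald Barbier, Tom De Medts and Michiel Smet \cite{BDS} extended these ideas from $3$-graded to $5$-graded Lie algebras over arbitrary rings, and Smet \cite{Smet} later treated hermitian cubic norm structures in the same spirit. Two theorems carry the general theory.
\begin{enumerate}
\item The \emph{triangular decomposition} \cite[Theorem 2.9]{BDS} writes the algebra generated by suitable representations of two vector groups $G^\pm$ as a product of a negative, a neutral and a positive part.
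\item The \emph{recovery theorem} \cite[Theorem 3.26]{BDS} determines the Lie algebra and the positive part of the group generated by a projective operator Kantor pair.
\end{enumerate}

The proof in \cite{BDS} follows Faulkner. It rewrites monomials by a nested induction on degree and level, with a case analysis of binomial coefficients. It also needs a theory of scalar extensions of the universal representation and a comparison of two filtrations on it.

We use two observations instead. First, in the associated graded algebra the hypotheses just say that certain coefficients of a commutator vanish. The two standard commutator identities then force the whole commutator to be central. Second, the projections onto the three parts of the decomposition are the Gauss factors of the identity map in a convolution algebra.

We prove the recovery theorem in full. The triangular decomposition cannot be proved as printed, since it fails over $\mathbb F_3$ (Example \ref{ex}). We prove it with its fourth hypothesis replaced by a condition (H4), which is necessary for the bialgebra form of the conclusion. If $1/3\in\Phi$, or if the groups come from an operator Kantor pair, then (H4) is automatic. In those cases our theorem contains the printed one and needs one hypothesis fewer.

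Sections \ref{se:vg} and \ref{se:pairs} use no result of \cite{BDS}. Section \ref{se:okp} takes from it only the construction of the Lie algebra and of the action by automorphisms, which the statement of the recovery theorem presupposes.

Several tools are classical. The arithmetic in Step 3 of Proposition \ref{prop:central} is the fact that also drives Faulkner's argument \cite[Lemma 21]{Faulkner}. Factoring in a convolution algebra is the idea behind the Birkhoff decomposition of Connes and Kreimer \cite{CK}; see \cite[II.5]{Manchon}. Testing injectivity on primitive elements goes back to Milnor and Moore \cite{MM}.

\paragraph{Outline.}
Section \ref{se:vg} describes representations of vector groups by four identities and finds the primitive elements of the universal one. Section \ref{se:pairs} contains the counterexample and the proof of the triangular decomposition. Section \ref{se:okp} deduces the recovery theorem.

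\bigskip

We work over a commutative unital ring $\Phi$, and $K$ denotes a commutative unital $\Phi$-algebra. Numbers in \cite{BDS} refer to the version dated March 30, 2023.

\section{Vector groups}\label{se:vg}

We recall the part of the theory of vector groups that we need. Conditions on scalar extensions, such as properness, will play no role.

\subsection{Definitions}

Let $\psi\colon M\times M\to N$ be a bilinear map of modules, and make $M\times N$ a group by $(a,b)(c,d)=(a+c,b+d+\psi(a,c))$. A vector group is a subgroup $G$ closed under $\lambda\cdot_1(a,b)=(\lambda a,\lambda^2b)$, whose central subgroup $G_2=G\cap(0\times N)$ is closed under $\lambda\cdot_2(0,b)=(0,\lambda b)$. For $g,h\in G$, the elements
\[ \sigma_g=g\,((-1)\cdot_1g),\qquad [g,h]=g^{-1}h^{-1}gh \]
lie in $G_2$. We often write $G_2$ additively. We put $\Lie(G)=G/G_2\oplus G_2$ and call $G$ \emph{projective} if this module is projective.

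\begin{definition}
A \emph{representation} of $G$ in an associative unital algebra $A$ assigns to each $g\in G$ a series $g(t)=\sum_i g_it^i\in1+tA[[t]]$ such that, for $g,h\in G$, $k\in G_2$ and $\lambda\in\Phi$:
\begin{enumerate}
\item[(R1)] $(gh)(t)=g(t)h(t)$ and $(\lambda\cdot_1g)(t)=g(\lambda t)$;
\item[(R2)] $k(t)=k\langle t^2\rangle$ for a series $k\langle u\rangle$, with $(\lambda\cdot_2k)\langle u\rangle=k\langle\lambda u\rangle$ and $k\langle u+v\rangle=k\langle u\rangle k\langle v\rangle$;
\item[(R3)] $g(s+t)=g(s)\,g(t)\,\sigma_g\langle st\rangle$;
\item[(R4)] $g(s)h(t)=h(t)\,g(s)\,[g,h]\langle st\rangle$.
\end{enumerate}
It is \emph{faithful} if the linear maps $gG_2\mapsto g_1$ on $G/G_2$ and $k\mapsto k_2$ on $G_2$ are injective.
\end{definition}

A vector group representation in the sense of \cite{BDS} satisfies (R1)--(R4): apply it to the corresponding identities in $G(\Phi[\lambda,\mu])$, which follow at once from the group law. An injective one is faithful, as evaluation on the dual numbers shows.

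Let $\mathcal U(G)$ be the algebra with generators $g_i$ and relations (R1)--(R4). This is the algebra of \cite[Construction 1.28]{BDS}.\footnote{In the last relation there, $[g,h]_c$ should be read as $[g,h]_{2c}$.} It is graded by giving $g_i$ \emph{degree} $i$. Each relation equates two products of series, so $\mathcal U(G)$ is a graded bialgebra in which each $g(t)$ is \emph{group-like}: $\Delta g(t)=g(t)\otimes g(t)$, and its counit is $1$.

\subsection{Primitive elements}

An element $p$ of a bialgebra is \emph{primitive} if $\Delta p=p\otimes1+1\otimes p$.

\begin{lemma}\label{lem:proj}
Let $G$ be projective and $U=\mathcal U(G)$.
\begin{enumerate}
\item[(a)] A surjective morphism $U\to V$ of graded bialgebras is an isomorphism if the induced representation in $V$ is faithful.
\item[(b)] The primitive elements of $U\otimes K$ form $\Lie(G)\otimes K$.
\item[(c)] Each group-like series $\sum_n\omega_nt^n$ with $\omega_n\in U_n\otimes K$ is a product of series $g(\alpha t)$ and $k\langle\alpha t^2\rangle$, with $g\in G$, $k\in G_2$ and $\alpha\in K$. If $\omega_1=0$, factors of the second kind suffice.
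\end{enumerate}
\end{lemma}

\begin{proof}
Statements (a) and (b) can be checked after localizing at a prime $\mathfrak p$ of $\Phi$. Projective modules over local rings are free \cite{Kap}. So we can choose elements of $G$ and of $G_2$ giving bases of $(G/G_2)_{\mathfrak p}$ and $(G_2)_{\mathfrak p}$. List their series $g(u)$, respectively $k\langle u\rangle$, as a totally ordered family $\gamma_i(u)$. Define elements $b_\alpha$, for finitely supported multi-indices $\alpha$, by
\[ \prod_i\gamma_i(u_i)=\sum_\alpha b_\alpha u^\alpha . \]

We claim that the $b_\alpha$ span $U_{\mathfrak p}$. Filter $U$ by giving length $n$ to the coefficient of $u^n$ in each $g(u)$ and each $k\langle u\rangle$. In the associated graded algebra we have $k(t)=1$ for $k\in G_2$, and the last factors of (R3) and (R4) disappear. Hence that algebra is commutative, $g(u)$ depends only on $gG_2$, and $\gamma_i(u)\gamma_i(v)=\gamma_i(u+v)$. After localizing, (R1) and (R2) show that it is generated by the coefficients of the $\gamma_i$. A product of two coefficients of the same $\gamma_i$ is a multiple of a single one, so the claim follows.

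Let $C$ be the free $\Phi_{\mathfrak p}$-module on symbols $e_\alpha$, with $\Delta e_\alpha=\sum_{\beta+\beta'=\alpha}e_\beta\otimes e_{\beta'}$. Then $e_\alpha\mapsto b_\alpha$ is a surjection $C\to U_{\mathfrak p}$ of graded coalgebras. The primitive elements of $C\otimes K$ are the combinations of the $e_\alpha$ with $|\alpha|=1$, so they form $\Lie(G)_{\mathfrak p}\otimes K$.

In the situation of (a), the composite $C\to V_{\mathfrak p}$ is bijective in degree $0$ by the counit. Suppose it is bijective in degrees less than $n$, and let $c$ of degree $n$ lie in its kernel. Then $\Delta c-c\otimes1-1\otimes c$ involves only lower degrees and maps to $0$. So $c$ is primitive, and $c=0$ by faithfulness. Thus $C\cong U_{\mathfrak p}\cong V_{\mathfrak p}$, which proves (a). The representation $(a,b)\mapsto1+at+bt^2$ in $\Phi\oplus M\oplus N$, where $\psi$ is the only nonzero product on $M\oplus N$, is faithful. Hence we may take $V=U$, and (b) follows.

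For (c), the first nonzero coefficient of positive degree in a group-like series is primitive. By (b), we can divide by factors of the first kind to get $\omega_1=0$, and then by factors of the second kind to get $\omega_2=0$. What remains is $1$, since no nonzero primitive element has degree greater than $2$.
\end{proof}

\section{Pairs of vector group representations}\label{se:pairs}

In this section, $G^+$ and $G^-$ have representations in the same algebra $A$. We state the triangular decomposition, show that it needs a corrected hypothesis, and prove its two parts in turn.

\subsection{The statement and a counterexample}

For $x\in G^\pm$ and $y\in G^\mp$, put
\[ c(x,y)=y(t)^{-1}x(s)\,y(t)\,x(s)^{-1}=\sum_{p,q}c_{p,q}(x,y)s^pt^q . \]
Recursion on $p+q$ gives a unique factorization
\begin{equation}\label{eq:slope}
c(x,y)=\prod_{i,j}o_{i,j}(x,y;s^it^j),\qquad o_{i,j}(x,y;u)=1+\sum_{n\ge1}\nu_{ni,nj}(x,y)u^n,
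\end{equation}
over the coprime pairs $i,j\geq1$, ordered by increasing $i/j$. These are the $\nu_{p,q}$ of \cite[Definition 2.1]{BDS}, a variant of the Ditters--Shay decomposition \cite[Theorem 3.5]{Haz}. The recursion shows that $\nu_{p,q}(x,y)$ is a universal noncommutative polynomial of degree $p$ in the $x_i$ and degree $q$ in the $y_j$.

Let $U^\pm=\mathcal U(G^\pm)$, and let $F$ be their free product. It is a bialgebra, $\mathbb Z$-graded by giving $g_i$ \emph{weight} $\pm i$ for $g\in G^\pm$. Let $H\subseteq F$ be the subalgebra generated by the $\nu_{i,i}(x,y)$ with $x\in G^+$ and $y\in G^-$. A subscript denotes the image in an algebra receiving $F$, as in $H_A$.

We consider the following conditions, for both signs and all $x\in G^\pm$, $y\in G^\mp$.
\begin{enumerate}
\item[(H1)] $o_{2,1}(x,y;s)=z(s)$ for some $z\in G^\pm$.
\item[(H2)] $o_{3,1}(x,y;s^2)=z(s)$ for some $z\in G^\pm$.
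\item[(H3)] $o_{i,j}(x,y;s)=1$ if $i>2j$ and $(i,j)\neq(3,1)$.
\item[(H4)] Either $G^\mp_2=3G_2^\mp+[G^\mp,G^\mp]$, or, whenever $y\in G_2^\mp$, we have $o_{3,2}(x,y;s)=z(s)$ for some $z\in G^\pm$.
\end{enumerate}
All the identities between series here have the form $o_{i,j}(x,y;s^{i-j})=z(s)$.

\begin{theorem}\label{thm:tri}
Assume (H1)--(H4).
\begin{enumerate}
\item[(a)] The module $U^-_AH_AU^+_A$ is a subalgebra of $A$.
\item[(b)] Suppose that $G^\pm$ are projective and that both representations are faithful. Then $F\to A$ factors through a $\mathbb Z$-graded quotient bialgebra $\bar F$, in which (H1)--(H4) still hold, such that multiplication
\[ U^-\otimes H_{\bar F}\otimes U^+\longrightarrow\bar F \]
is an isomorphism of coalgebras.
\end{enumerate}
\end{theorem}

In \cite[Theorem 2.9]{BDS}, the same conclusions are asserted with (H4) replaced by the condition that $\nu_{3,2}(x,y)=z_1$ for some $z\in G^\pm$, and with all hypotheses imposed over all scalar extensions. This is not enough.

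\begin{example}\label{ex}
Take $\Phi=\mathbb F_3$, $G^+=\Phi\times0$, $G^-=0\times\Phi$ and $A=M_3(\Phi)\times\Phi[\delta]/(\delta^2)$. With matrix units $E_{ij}$, represent $x=(a,0)$ and $y=(0,b)$ by
\[ x(t)=(1+a^9t^9E_{12},\ 1+at\delta),\qquad y(t)=(1+b^3t^6E_{23},\ 1+bt^2\delta). \]
Over every $K$ these are injective vector group representations, and
\[ c(x,y)=(1+a^9b^3s^9t^6E_{13},\,1),\qquad c(y,x)=(1-a^9b^3s^6t^9E_{13},\,1). \]
So the only $\nu$'s that can be nonzero are $\nu_{9,6}(x,y)$ and $\nu_{6,9}(y,x)$. All hypotheses of \cite[Theorem 2.9]{BDS} hold with $z=1$, and $H_A=\Phi$. Since $E_{23}E_{12}=0$, the projection of $U_A^-H_AU_A^+$ to $M_3(\Phi)$ is spanned by $1$, $E_{12}$ and $E_{23}$. It does not contain $E_{12}E_{23}$, so both conclusions fail.

The gap is in the case $y\in G_2^-$ of \cite[Lemma A.5]{BDS}. Two greatest common divisors are taken to be coprime there, but for $(p,q)=(9,6)$ both equal $3$.
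\end{example}

\subsection{The associated graded algebra}

Let $A_{\le n}$ be the span of the words of degree at most $n$ in the $g_i$, for $g\in G^+\cup G^-$, and put $B=\bigoplus_nA_{\le n}/A_{\le n-1}$. Since (R1)--(R4) are homogeneous, the classes of the $g_i$ in $B_i$ define representations in $B$. The element $\nu_{p,q}$ of $B$ is the class in $B_{p+q}$ of the element $\nu_{p,q}$ of $A$.

An identity $o_{i,j}(x,y;s^{i-j})=z(s)$ in $A$ says that $\nu_{p,q}(x,y)=z_{p-q}$ whenever $p/q=i/j$. As $p-q<p+q$, these $\nu_{p,q}(x,y)$ vanish in $B$. Therefore
\begin{equation}\label{eq:van}
\nu_{p,q}(x,y)=0\text{ in }B\quad\text{if }p\ge2q .
\end{equation}
Under the second alternative of (H4), the same holds if $2p=3q$ and $y\in G_2^\mp$.

\begin{proposition}\label{prop:central}
Assume (H1)--(H4). In $B$, each $c(x,y)$ is a series in $st$ with central coefficients.
\end{proposition}

\begin{proof}
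Call \emph{defects} the elements $c_{p,q}(x,y)$ with $p\ne q$ and the additive commutators $[g_j,c_{p,q}(x,y)]$ with $g\in G^+\cup G^-$. They are homogeneous. Suppose that $n$ is the least degree of a nonzero defect, and replace $B$ by $B/B_{>n}$. Now all defects lie in the ideal $B_n$, which is annihilated by all elements of positive degree.

Write $c(x,y)=d+e$, where $d$ collects the powers of $st$. The coefficients of $e$ lie in $B_n$, so \eqref{eq:slope} shows that $\nu_{p,q}=c_{p,q}$ for $p,q\ge1$. Moreover, $c(y^{-1},x^{-1})$ with $s$ and $t$ interchanged equals $c(x,y)^{-1}=d^{-1}-e$. By this relation and the symmetry between the signs, it suffices to fix $p>q\ge1$ with $p+q=n$ and to prove that
\[ f(x,y):=c_{p,q}(x,y)\qquad\text{and}\qquad\beta(g,x;y):=[g_{p-q},c_{q,q}(x,y)] \]
vanish for all $g,x\in G^+$ and $y\in G^-$.

\medskip\noindent\emph{Step 1: linearization.}
Let $\Gamma^+$ be the group generated by the series $g(\alpha s)$ and $k\langle\alpha s^2\rangle$, with $g\in G^+$, $k\in G_2^+$ and $\alpha\in\mathbb Z[\lambda,\mu]$. Define $\Gamma^-$ likewise in the variable $t$. Extend $c$, $f$ and $\beta$ to these groups by $c(X,Y)=Y^{-1}XYX^{-1}$. For $X,Z\in\Gamma^+$ and $Y,W\in\Gamma^-$ we have
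\[ c(XZ,Y)=c(X,Y)\cdot Xc(Z,Y)X^{-1},\qquad c(X,YW)=W^{-1}c(X,Y)W\cdot c(X,W). \]
Modulo $B_n$, the series $c(X,Y)$ is a central series in $st$ when $X$ and $Y$ are generators. By these identities, the same holds for all $X$ and $Y$. So $[X,c(Z,Y)]$ and $[c(X,Y),W]$ have coefficients in $B_n$, and the identities become
\begin{align*}
c(XZ,Y)&=c(X,Y)c(Z,Y)+[X,c(Z,Y)],\\
c(X,YW)&=c(X,Y)c(X,W)+[c(X,Y),W].
\end{align*}
The last commutator involves only monomials $s^it^j$ with $i<j$. Taking the coefficient of $s^pt^q$ gives
\begin{equation}\label{eq:lin}
f(XZ,Y)=f(X,Y)+f(Z,Y)+\beta(X,Z;Y),\qquad f(X,YW)=f(X,Y)+f(X,W).
\end{equation}
If $p\ge2q$, then $f=0$ on $G^+\times G^-$ by \eqref{eq:van}, and $\beta=0$ by \eqref{eq:lin}. We may therefore assume $q<p<2q$.

\medskip\noindent\emph{Step 2: $\beta$ vanishes.}
Let $g,h\in G^+$ and $k=[g,h]$. We apply $f(\cdot,y)$ to the identity
\[ g(\lambda s)h(\mu s)=h(\mu s)\,g(\lambda s)\,k\langle\lambda\mu s^2\rangle . \]
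If $h\in G_2^+$, then $k=1$, and \eqref{eq:lin} gives $\lambda^{p-q}\mu^q\beta(g,h;y)=\lambda^q\mu^{p-q}\beta(h,g;y)$. Since $p-q\neq q$, we get $\beta(g,h;y)=0$. Defects of degree other than $n$ are zero, so $c_{q,q}(h,y)$ commutes with $U^+_B$ for all $h\in G_2^+$.

For general $h$, this applies to $k$. Hence the last factor contributes no $\beta$-term, and
\[ \lambda^{p-q}\mu^q\beta(g,h;y)-\lambda^q\mu^{p-q}\beta(h,g;y)=f(k\langle\lambda\mu s^2\rangle,y). \]
The right side is a polynomial in $\lambda\mu$, so again $\beta(g,h;y)=0$. Consequently $f(\cdot,y)$ and $f(x,\cdot)$ are homomorphisms from $\Gamma^+$ and $\Gamma^-$ to the additive group $B_n[\lambda,\mu]$.

\medskip\noindent\emph{Step 3: $f$ vanishes.}
If not, choose $(x,y)$ with $m=f(x,y)\ne0$ and with as many entries in $G_2^\pm$ as possible. Put $a=2$ if $x\in G_2^+$ and $a=1$ otherwise, and define $b$ from $y$ in the same way. Then $a\mid p$ and $b\mid q$, and
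\begin{equation}\label{eq:frob}
\bigl((\lambda+\mu)^r-\lambda^r-\mu^r\bigr)m=0\qquad\text{for }r=p/a\text{ and }r=q/b .
\end{equation}
Indeed, for $a=2$ apply $f(\cdot,y)$ to the last identity in (R2). For $a=1$ apply it to (R3), where $f(\sigma_x,y)=0$ by the choice of $(x,y)$. The argument for $y$ is the same.

Some prime $\ell$ divides every integer that annihilates $m$. Thus $(\lambda+\mu)^r=\lambda^r+\mu^r$ in $\mathbb F_\ell[\lambda,\mu]$, so both values of $r$ are powers of $\ell$. It follows that $p/q=(a/b)\ell^i$ for some $i\in\mathbb Z$. As $1<p/q<2$, the only possibility is $a=1$, $b=2$ and $\ell^i=3$. So $2p=3q$, the number $p$ is a power of $3$, and $y\in G_2^-$.

The second alternative of (H4) now contradicts $m\ne0$. Under the first, we can write $y\in py'+[G^-,G^-]$ with $y'\in G_2^-$. Then $m=pf(x,y')$, so $(x,y')$ is as good a choice as $(x,y)$. But the coefficient of $\lambda^{p-1}\mu$ in \eqref{eq:frob} for this choice gives $pf(x,y')=0$, again a contradiction.
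\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}(a)]
By Proposition \ref{prop:central}, the $\nu_{i,i}(x,y)$ are central in $B$, and
\[ x(s)y(t)=y(t)\,o_{1,1}(x,y;st)\,x(s) \]
holds in $B$ for $x\in G^+$ and $y\in G^-$. This lets us move every $y_j$ to the left of every $x_i$, so $B=U_B^-H_BU_B^+$. Hence $A_{\le n}\subseteq U_A^-H_AU_A^++A_{\le n-1}$. By induction on $n$, the module $U_A^-H_AU_A^+$ is the whole image of $F$.
\end{proof}

\subsection{Gauss factorizations}

Let $\mathfrak m=\mathfrak m^-\oplus\mathfrak m^0\oplus\mathfrak m^+$ be a module decomposition of a nonunital algebra. Suppose that $\mathfrak m$ is complete for a multiplicative filtration $\mathfrak m=\mathfrak m_1\supseteq\mathfrak m_2\supseteq\cdots$ preserved by the three projections. Then each $1+a\in1+\mathfrak m$ has a unique \emph{Gauss factorization}
\[ 1+a=(1+a^-)(1+a^0)(1+a^+),\qquad a^\tau\in\mathfrak m^\tau . \]
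Indeed, this equation determines the $a^\tau$ modulo $\mathfrak m_{n+1}$ from their values modulo $\mathfrak m_n$.

We apply this to series with constant term $1$ over a $\mathbb Z$-graded algebra, split according to negative, zero and positive weight. Series may have several variables and may be truncated at some order.

The Gauss factors of a group-like series $\omega$ are group-like. To see this, note that applying $\Delta$ to the factors and taking their tensor squares give two factorizations of $\omega\otimes\omega$, which must agree. The counit is treated likewise. The same argument applied to \eqref{eq:slope} shows that all $o_{i,j}(x,y;u)$ are group-like in $F$.

\begin{lemma}\label{lem:gauss}
Let $\bar F$ be a $\mathbb Z$-graded quotient bialgebra of $F$ with $\bar F=U^-_{\bar F}H_{\bar F}U^+_{\bar F}$. There are linear projections $\pi^-,\pi^0,\pi^+$ of $\bar F$ onto these three factors such that each group-like series $\omega$ over $\bar F\otimes K$ with constant term $1$ has Gauss factorization $\pi^-(\omega)\pi^0(\omega)\pi^+(\omega)$. Moreover, multiplication $U^-_{\bar F}\otimes H_{\bar F}\otimes U^+_{\bar F}\to\bar F$ is an isomorphism of coalgebras.
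\end{lemma}

\begin{proof}
Give $\operatorname{Hom}_\Phi(\bar F,\bar F)$ the convolution product $*$, whose unit is the counit. Let $\mathfrak m_n$ consist of the maps vanishing on all words of degree less than $n$. This is a complete multiplicative filtration. Split $\mathfrak m=\mathfrak m_1$ according to the sign of the weight of the values. We obtain a Gauss factorization
\[ \mathrm{id}=\pi^-*\pi^0*\pi^+ . \]
Evaluation at a group-like $\omega$ turns convolution into multiplication, and sends $\mathfrak m$ to series without constant term. So it yields the Gauss factorization of $\omega$.

Let $Y$, $D$ and $X$ be finite products of series of the forms $y(u)$, $o_{1,1}(x,y;u)$ and $x(u)$, respectively, with $x\in G^+$, $y\in G^-$ and a new variable in every factor. The coefficients of all such $Y$, $D$ and $X$ span the three subalgebras, and those of the products $YDX$ span $\bar F$. Each $YDX$ is group-like, with Gauss factors $Y$, $D$ and $X$. Therefore the $\pi^\tau$ are projections as claimed, and $(\pi^-\otimes\pi^0\otimes\pi^+)(\Delta\otimes\mathrm{id})\Delta$ sends $YDX$ to $Y\otimes D\otimes X$. This map is inverse to multiplication.

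The three subalgebras are direct summands spanned by coefficients of group-like series, so they are subbialgebras. Multiplication is then a coalgebra map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}(b)]
For each identity $o_{i,j}(x,y;s^{i-j})=z(s)$ that holds in $A$, take the coefficients of the difference of its two sides in $F$. Let $\bar F$ be the quotient by the ideal they generate. These generators are homogeneous for the weight. For group-like $\omega$ and $\omega'$ we have
\[ \Delta(\omega-\omega')=(\omega-\omega')\otimes\omega+\omega'\otimes(\omega-\omega'), \]
so $\bar F$ is a graded bialgebra. It maps to $A$ and satisfies (H1)--(H4). By part (a), Lemma \ref{lem:gauss} applies to it. Finally, $U^\pm\to U^\pm_{\bar F}$ is an isomorphism by Lemma \ref{lem:proj}(a).
\end{proof}

\begin{remark}
For projective $G^\pm$, condition (H4) is necessary for the decomposition in (b). Suppose such a decomposition exists, and let $x\in G^+$ and $y\in G^-$. The positive Gauss factor of $x(s)y(t)$ is $\bigl(\prod_{i>j}o_{i,j}(x,y;s^it^j)\bigr)x(s)$. By Lemma \ref{lem:gauss}, it has coefficients in $U^+$, and hence so does each $o_{i,j}$ with $i>j$. Lemma \ref{lem:proj}(c) then gives $o_{3,2}(x,y;s)=z(s)$ with $z\in G^+$. The other sign follows by using the negative factor and $c(x,y)^{-1}$.
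\end{remark}

\section{Operator Kantor pairs}\label{se:okp}

We now fix an operator Kantor pair $(G^+,G^-)$ and prove the recovery theorem.

\subsection{The setting}

The pair comes with a Lie algebra $L$ on which $G^\pm$ act by automorphisms \cite[Lemmas 3.16, 3.20 and 3.25]{BDS}. We use only the following features of this construction and of the axioms. Write $\bar g=gG_2^\pm$, and let $A=\End_\Phi(L)$, with weight components $A_i$.
\begin{enumerate}
\item[(K1)] $L=L_{-2}\oplus\dots\oplus L_2$ is graded, with $L_{\pm1}=G^\pm/G_2^\pm$ and $L_{\pm2}=[G^\pm,G^\pm]$. It is generated by $L_{\pm1}$ and an element $\zeta\in L_0$ acting as $i$ on $L_i$. Also, $\sigma_g\in[G^\pm,G^\pm]$ for all $g\in G^\pm$.
\item[(K2)] $G^\pm$ has a representation in $A$ by automorphisms $g(t)$ of $L[t]$, with $g_i\in A_{\pm i}$, $g_1=\ad\bar g$, and $k_2=\ad k$ for $k\in L_{\pm2}$. If $k\in G_2^\pm$ and $k_2$ vanishes on $L_{\mp1}$, then $k$ is trivial.
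\item[(K3)] For $x\in G^\pm$ and $y\in G^\mp$, the element $z=Q^{\mathrm{grp}}_xy\in G^\pm$ satisfies $\bar z=x_2\bar y$. On $L_{\mp1}$ we have
\[ \nu_{4,2}(x,y)=z_2,\qquad\nu_{5,2}(x,y)=0,\qquad\nu_{6,3}(x,y)=z_3 . \]
\end{enumerate}
The three equations in (K3) are the last three axioms of \cite[Definition 3.21]{BDS}, in the form explained there and in \cite[Remark 3.23]{BDS}.\footnote{In one term of the last axiom, $\ad P_xy$ is written for the derivation $\nu_{3,2}(x,y)$ and applied to an element of $[L_{\pm2},L_{\mp1}]$. This changes nothing: the two derivations agree on $L_{\mp1}$ by the first axiom, and both kill $L_{\pm2}$.} The next lemma uses the same derivation argument as \cite{BDS}.

\begin{lemma}\label{lem:hyp}
The representations in $A$ are faithful and satisfy (H1)--(H4).
\end{lemma}

\begin{proof}
Faithfulness follows from $g_1\zeta=\mp\bar g$ and (K2). For $k\in G_2^\pm$ we have $k=3k-\sigma_k$, so (K1) gives (H4).

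For the other conditions, take $x\in G^+$ and $y\in G^-$; the other sign is symmetric. The bracket $L\otimes L\to L$ is $F$-linear, with $F$ acting on $L\otimes L$ through $\Delta$, because this holds for the generators. So the group-like series $o_{i,j}$ act by automorphisms. If two series of automorphisms agree below order $d$, then their coefficients of order $d$ differ by a derivation.

A derivation $D$ of weight $d\ge2$ that kills $L_{-1}$ is zero. Indeed, it kills $L_1$ by weight. Moreover, $D\zeta\in L_d$ centralizes $L_{-1}$, so $D\zeta=0$ by (K2). Note that every derivation of weight $d\ge4$ kills $L_{-1}$.

The coefficient of $t$ in $x(s)y(t)x(s)^{-1}$ shows that $\nu_{i,1}(x,y)=\ad(x_i\bar y)$. With $z$ as in (K3) and $k=x_3\bar y\in L_2$, this gives
\[ \nu_{2,1}(x,y)=z_1,\qquad\nu_{3,1}(x,y)=k_2,\qquad\nu_{4,1}(x,y)=0 . \]
Compare $o_{i,j}(x,y;s^{i-j})$ with $z(s)$ for $(i,j)=(2,1)$, with $k(s)$ for $(i,j)=(3,1)$, and with $1$ for the other $i>2j$. A first discrepancy, at order $d$, would be a nonzero derivation of weight $d$, so $d\le3$. Apart from the three just computed, the only $\nu$'s occurring at these orders are $\nu_{4,2}$, $\nu_{5,2}$ and $\nu_{6,3}$. For those, the discrepancy has weight at least $2$ and kills $L_{-1}$ by (K3). So it is zero.
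\end{proof}

\subsection{The recovery theorem}

The group $G^\pm(K)$ is generated by the scalar multiples of elements of $G^\pm$ and $G_2^\pm$. Its image in $A\otimes K$, which we also denote by $G^\pm(K)$, is therefore generated by the elements $g(\alpha)$ and $k\langle\alpha\rangle$ with $\alpha\in K$. Let $G(K)$ be the group generated by $G^+(K)$ and $G^-(K)$, and put
\[ \mathfrak g=\Lie(G)=\{d\in A\mid1+\delta d\in G(\Phi[\delta]/(\delta^2))\}. \]
For $\lambda\in K^\times$, let $E\mapsto E^\lambda$ be the automorphism of $A\otimes K$ that multiplies $A_i\otimes K$ by $\lambda^i$. It acts on $G^\pm(K)$ as scalar multiplication by $\lambda^{\pm1}$.

\begin{theorem}[{\cite[Theorem 3.26]{BDS}}]\label{thm:rec}
Suppose that $G^+$ and $G^-$ are projective.
\begin{enumerate}
\item[(a)] We have $\mathfrak g=\Lie(G^-)\oplus\mathfrak g_0\oplus\Lie(G^+)$, where $\mathfrak g_0=\mathfrak g\cap A_0$. This is a Lie algebra, $5$-graded by the weights of the action $E\mapsto E^\lambda$.
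\item[(b)] If $E=1+e_1+e_2+e_3+e_4\in G(K)$ with $e_i\in A_i\otimes K$, then $E\in G^+(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:hyp} and Theorem \ref{thm:tri} provide the bialgebra $\bar F$.

(a) By (R2) and (R3), the group $G(\Phi[\delta]/(\delta^2))$ is generated by $G(\Phi)$ and $1+\delta\Lie(G^\pm)$. So $\mathfrak g$ is the span of the $G(\Phi)$-conjugates of $\Lie(G^\pm)$.

Let $P$ be the module of primitive elements of $\bar F$. For $p\in P$, the series $g(t)\,p\,g(t)^{-1}$ has primitive coefficients. Hence the image of $P$ in $A$ is stable under $G(\Phi)$, and it contains $\mathfrak g$. Applying Lemma \ref{lem:gauss} to $1+\delta p$ modulo $\delta^2$ shows that the positive and negative parts of $p$ are primitive elements of $U^\pm$. They lie in $\Lie(G^\pm)$ by Lemma \ref{lem:proj}(b). Thus
\[ \Lie(G^-)\oplus\Lie(G^+)\subseteq\mathfrak g\subseteq\Lie(G^-)\oplus A_0\oplus\Lie(G^+), \]
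which gives the decomposition and the grading.

For homogeneous $d\in\mathfrak g$, the components of $g(1)\,d\,g(1)^{-1}$ lie in $\mathfrak g$. They include $[g_1,d]$, and also $[g_2,d]$ if $g\in G_2^\pm$. So $[\Lie(G^\pm),\mathfrak g]\subseteq\mathfrak g$, and conjugating yields $[\mathfrak g,\mathfrak g]\subseteq\mathfrak g$.

(b) Put $K'=K[\delta]/(\delta^5)$ and $\lambda=1+\delta$. Let $\Omega\subseteq A\otimes K'$ be the image of the group of group-like elements of $\bar F\otimes K'$ that are congruent to $1$ modulo $\delta$.

\emph{The group $G(K)$ normalizes $\Omega$.} For $g\in G^\pm$, conjugation by $g(s)$ maps $\bar F$ into the polynomial ring $\bar F[s]$. For generators of the same sign this follows from (R4). For generators of the opposite sign it follows from \eqref{eq:slope} and (H3), since only factors with $i\le3j$ occur. Substituting $s=\alpha$, or $s^2=\alpha$ if $g\in G_2^\pm$, gives a bialgebra endomorphism of $\bar F\otimes K'$. It lifts conjugation by $g(\alpha)$, respectively $g\langle\alpha\rangle$.

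\emph{We have $E^{-1}E^\lambda\in\Omega$ for all $E\in G(K)$.} For the generators of $G^+(K)$, this follows from
\[ g(\alpha)^{-1}g(\alpha\lambda)=g(\alpha\delta)\,\sigma_g\langle\alpha^2\delta\rangle,\qquad k\langle\alpha\rangle^{-1}k\langle\alpha\lambda^2\rangle=k\langle\alpha(\lambda^2-1)\rangle . \]
For $G^-(K)$, replace $\lambda$ by $\lambda^{-1}$ and $\delta$ by $\lambda^{-1}-1$. The property passes to products because
\[ (E_1E_2)^{-1}(E_1E_2)^\lambda=E_2^{-1}(E_1^{-1}E_1^\lambda)E_2\cdot E_2^{-1}E_2^\lambda . \]

Now let $E$ be as in the statement. Then $E^{-1}E^\lambda$ is its own positive Gauss factor. By Lemma \ref{lem:gauss}, it is the image of a group-like element $\omega=\sum_n\omega_n$ of $U^+\otimes K'$. Its component of weight $n$ is a polynomial in $\delta$ of degree at most $n$, in which $\delta^n$ has coefficient $e_n$.

In particular, $\delta e_1$ is the image of $\omega_1\in L_1\otimes K'$, so $e_1$ lies in the image of $L_1\otimes K$. After multiplying $E$ by an element of $G^+(K)$ and choosing $\omega$ anew, we may assume $e_1=0$. Evaluating on $\zeta$ then shows that $\omega_1=0$. By Lemma \ref{lem:proj}(c) and (R2),
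\[ E^{-1}E^\lambda=\prod_{i=0}^4\kappa_i\langle\delta^i\rangle,\qquad\kappa_i\langle u\rangle=1+v_iu+w_iu^2, \]
where each $\kappa_i\langle u\rangle$ is a product of series $k\langle\alpha u\rangle$ with $k\in G_2^+$ and $\alpha\in K$. Here $v_i$ has weight $2$ and $w_i$ has weight $4$.

Setting $\delta=0$ gives $v_0=w_0=0$. Weight $2$ gives $v_2=e_2$ and $v_3=0$, and weight $3$ gives $e_3=0$. In weight $4$, the coefficient of $\delta^4$ gives $e_4=w_2+v_1v_3=w_2$. Therefore $E=\kappa_2\langle1\rangle\in G^+(K)$.
\end{proof}

\end{document}
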